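# Tight Prophet Inequalities under Local Differential Privacy for Every Pair of Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform must select one of $n$ sequentially arriving agents with independent values, and it learns about each value only through an $\varepsilon$-locally differentially private (LDP) report. Azize, Molina, Richard and Perchet (2026) proved that the platform can earn a fraction $(1+e^{-\varepsilon})/2$ of the value of a non-interactive prophet with the same budget. They left open the ratio against the non-private prophet. We determine the exact ratio against a prophet with any budget $\varepsilon'\in[0,\infty]$, for every horizon, whether the prophet is non-interactive, fully interactive, or a trusted curator. Against the non-private prophet the ratio is $e^\varepsilon/(2e^\varepsilon-2+n)$. At equal budgets, $(1+e^{-\varepsilon})/2$ holds even against a centrally private prophet. One rule, using a single threshold and the same randomized response for all agents, attains all these ratios at once. We also find the exact ratios against non-private benchmarks for every $f$-DP constraint, and against the private prophet under $(\varepsilon,\delta)$-DP. For any $\delta>0$, this last ratio tends to $1/2$ as $n$ grows.

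## 1 Introduction

In an online stopping problem, values are revealed one at a time, and each must be accepted or rejected on the spot. An employer screening applicants and a seller meeting successive buyers both face such a problem. Prophet inequalities measure the cost of deciding online, by comparison with a prophet who decides after seeing everything.

The values in these examples are personal data, which their owners may refuse to hand over. Azize, Molina, Richard and Perchet (2026), henceforth AMRP, therefore let the decision maker see only $\varepsilon$-LDP reports, through mechanisms of her choice. They computed her optimal value $\mathcal W_\varepsilon$ and compared it with three benchmarks. The worst-case ratio is $e^\varepsilon/(n-1+e^\varepsilon)$ against the non-private online optimum, and $(1+e^{-\varepsilon})/2$ against a non-interactive $\varepsilon$-LDP prophet. Against the non-private prophet they determined it up to a factor of two.

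Their two prophets are the endpoints of a family indexed by the prophet's own budget. A prophet could also be strengthened by letting it question agents repeatedly, or by trusting it with the raw data. We therefore ask:

> *What is the exact competitive ratio against a prophet with an arbitrary budget and trust model? Can a simple rule attain it? What changes beyond pure differential privacy?*

**Contributions.**

1. **A single-threshold rule.** We define a threshold by one scalar equation and ask every agent for the same randomized response at that threshold. The resulting rule is worst-case optimal against every purely private prophet considered here, and against the non-private one. This answers the questions of AMRP on fixed thresholds and static mechanisms.

2. **Exact ratios for every pair of budgets.** Our main result, Theorem 5.1, gives the ratio against an $\varepsilon'$-LDP prophet for all $n,\varepsilon,\varepsilon'$. The case $\varepsilon'=\varepsilon$ extends the private prophet inequality of AMRP to fully interactive prophets, and the case $\varepsilon'=\infty$ closes their gap. Theorems 5.2 and 5.4 give the exact ratios against centrally private prophets and against online benchmarks.

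3. **Exact ratios beyond pure privacy.** Theorem 6.1 gives both non-private ratios for every $f$-DP constraint. Theorem 6.2 gives the ratio against the private prophet under $(\varepsilon,\delta)$-DP.

**Table 1. Worst-case competitive ratios for $n\ge2$.** Here $\eta=e^{-\varepsilon}$, $q=1/(1+e^{-\varepsilon'})$ and $\rho=\max\{1,e^{\varepsilon'-\varepsilon}\}$. The online decision maker is $\varepsilon$-LDP in the first four rows.

| Benchmark | AMRP | Exact value | Reference |
|---|---|---|---|
| $\varepsilon'$-LDP prophet | $\frac{1+\eta}2$ if $\varepsilon'=\varepsilon$, non-interactive | $\frac1{q[2+(\rho-1)(1-q^{n-2})]}$ | Thm 5.1 |
| Non-private prophet | in $\left[\frac1n\vee\frac1{2+2(n-1)\eta},\frac1{2+(n-2)\eta}\right]$ | $\frac1{2+(n-2)\eta}$ | Thm 5.1 |
| Central $\varepsilon'$-DP prophet | none | $\frac{1+\eta}2$ if $\varepsilon'=\varepsilon$; closed form in general | Thm 5.2 |
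| Online $\varepsilon'$-LDP, $\varepsilon'\ge\varepsilon$ | $\frac1{1+(n-1)\eta}$ if $\varepsilon'=\infty$ | $\frac1{\rho-(\rho-1)q^{n-1}}$ | Thm 5.4 |
| Non-private online and prophet, under $f$-DP | pure DP only | $\frac1{R_n}$ and $\frac1{1+R_{n-1}}$ | Thm 6.1 |
| Private prophet, both $(\varepsilon,\delta)$-DP | $\delta=0$ only | closed form | Thm 6.2 |

## 2 Related Work

The classical ratio $1/2$ is due to Krengel and Sucheston (1977), and Samuel-Cahn (1984) attained it with one threshold. We use the familiar split of a value into a threshold and an excess (see also Kleinberg and Weinberg, 2012). Our bounds for central prophets are dual forms of the ex-ante relaxation (Alaei, 2014). Extremal instances made of constants and long shots are also classical (Hill and Kertz, 1992). Assaf, Goldstein and Samuel-Cahn (1998) treat noisy observations through a given channel, and Tang et al. (2024) let strategic agents choose the channel.

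The closest work is AMRP, and we know of no later improvement of their bounds. We take from them the model, the backward recursion, and the instances $\mathbf H^1$ and $\mathbf H^3$ below. Under pure privacy, the acceptance probabilities in our proof of Theorem 6.1 are those of their time-varying threshold rule. Their private prophet inequality is proved by shortening the instance one variable at a time. We instead compare both players with a common threshold.

Differential privacy was introduced by Dwork et al. (2006), and $f$-DP by Dong, Roth and Su (2022). Kairouz, Oh and Viswanath (2016) study the extremal role of randomized response (Warner, 1965). Schmutte and Yoder (2022) and Pan et al. (2024) design private signals for Bayesian decision problems. For interactive local protocols we follow Joseph et al. (2019). We analyse them with the product structure of transcripts, a tool from communication complexity (Bar-Yossef et al., 2004; Duchi and Rogers, 2019), together with the multi-affine majorant of a convex function (Madansky, 1959).

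## 3 Model

**Notations.** Let $n\ge2$. The set $\mathcal C_n$ consists of sequences $\mathbf X=X_{1:n}$ of independent, non-negative, integrable random variables, not all zero, with known laws $F_i$. All infima are over $\mathcal C_n$. For $t\ge0$, put
$$\mu_i=\mathbb E X_i,\qquad A_i(t)=\mathbb E(X_i-t)_+,\qquad B_i(t)=\mathbb E(t-X_i)_+,\qquad u_i(t)=\mathbb E\min(X_i,t).$$
Thus $\mu_i=u_i+A_i$ and $u_i+B_i=t$. The non-private online and prophet values are $\mathcal V$ and $\mathcal M=\mathbb E\max_iX_i$. The online budget is $\varepsilon\in[0,\infty)$ and the benchmark's budget is $\varepsilon'\in[0,\infty]$. We write
$$\eta=e^{-\varepsilon},\quad p=\frac1{1+\eta},\quad \eta'=e^{-\varepsilon'},\quad q=\frac1{1+\eta'},\quad \lambda=\max(\eta,\eta'),\quad \rho=\frac{\lambda}{\eta'}.$$

### 3.1 Differential Privacy

A *power function* is a continuous, concave, non-decreasing map $\beta:[0,1]\to[0,1]$ such that $\beta(a)\ge a$, $\beta(0)<1$, and $b\le\beta(a)\iff1-a\le\beta(1-b)$. A mechanism $Q$ is *$\beta$-DP* if $Q(E\mid x)\le\beta(Q(E\mid x'))$ for all events $E$ and all inputs $x,x'$ that differ in one agent's value. This is $f$-DP for the symmetric trade-off function $f=1-\beta$. A mechanism applied to a single value is then called $\beta$-LDP. For $\delta\in[0,1)$, $(\varepsilon,\delta)$-DP corresponds to
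$$\beta(a)=\min\{1,\ \delta+a/\eta,\ 1-\eta(1-\delta-a)\},\tag{1}$$
and pure $\varepsilon$-DP is the case $\delta=0$.

For $a\le b\le\beta(a)$, the *$(a,b)$-test at $t$* reports $1$ with probability $b$ if $x>t$, and with probability $a$ otherwise. It is $\beta$-LDP. The $(1-p,p)$-test is $\varepsilon$-randomized response.

### 3.2 Online Stopping under Local Differential Privacy

Agent $i$ sends one report through a $\beta$-LDP mechanism, which may depend on earlier reports. The decision maker then stops and earns $X_i$, or continues. Her optimal expected reward is $\mathcal W_\beta$, written $\mathcal W_\varepsilon$ under pure privacy. The recursion below is that of AMRP, stated for general $\beta$.

**Lemma 3.1.** *Let $h_i(t)=\max_{a\in[0,1]}\{\beta(a)A_i(t)-aB_i(t)\}$. Define $w_{n+1}=0$ and $w_i=w_{i+1}+h_i(w_{i+1})$. Then $\mathcal W_\beta=w_1$ and $w_i\ge\max(w_{i+1},\mu_i)$. Moreover, for $t\ge w_{i+1}$, $a\in[0,1]$ and $b\le\beta(a)$,*
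$$w_i\ \ge\ (1-a)\,w_{i+1}+a\,u_i(t)+b\,A_i(t).\tag{2}$$

*Proof.* Suppose that $\varphi:\mathbb R_+\to[0,1]$ satisfies $\varphi(x)\le\beta(\varphi(x'))$ for all $x,x'$. With $a=\inf\varphi$ we have $a\le\varphi\le\beta(a)$, so
$$\mathbb E[(X_i-t)\varphi(X_i)]\le h_i(t).\tag{3}$$
A suitable test at $t$ attains equality. Given the past, the probability $\varphi(x)$ of stopping at $i$ when $X_i=x$ satisfies this constraint. Backward induction gives $\mathcal W_\beta=w_1$. The choices $a=0$ and $a=1$ give $w_i\ge\max(w_{i+1},\mu_i)$.

For (2) we may take $b=\beta(a)$. Stop at $i$ when the $(a,b)$-test at $t$ reports $1$, and otherwise continue optimally. This earns
$$(1-a)w_{i+1}+a\mu_i+(b-a)\,\mathbb E[(X_i-w_{i+1})\mathbb 1\{X_i>t\}].$$
The last expectation is at least $A_i(t)$, and $\mu_i=u_i(t)+A_i(t)$. ∎

The *long shot* $\langle m\rangle$ equals $m/\alpha$ with probability $\alpha$, and $0$ otherwise. Arrows denote limits as $\alpha\to0$. For a long shot, $A(t)\to m$ and $B(t)\to t$ locally uniformly. In the limit it therefore acts on the continuation value by
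$$w\mapsto w+\max_a\{m\beta(a)-aw\}.\tag{4}$$
Under pure privacy this is $\max\{w,\,m,\,w+p(m-\eta w)\}$. Hence $\mathcal W_\varepsilon\to1$ on each of the following instances of length $n$:
$$\mathbf H^1=(1,\langle\eta\rangle,\dots,\langle\eta\rangle,\langle1\rangle),\qquad \mathbf H^2=(\langle\eta\rangle,\dots,\langle\eta\rangle,\langle1\rangle),\qquad \mathbf H^3=(\langle\eta\rangle,\dots,\langle\eta\rangle,1).$$

### 3.3 Private Prophets

A *selection rule* is a randomized map from $x_{1:n}$ to an index $s\in[n]$. Its value is $\mathbb E X_s$. We take the supremum of this value over three classes.

- The *non-interactive* prophet of AMRP, with value $\mathcal L_\beta$, fixes one $\beta$-LDP mechanism per agent and selects after seeing all reports.
- The *fully interactive* prophet, with value $\mathcal L^{\rm int}_\beta$, runs finitely many rounds. In each round it chooses an agent and a mechanism as a function of the transcript so far. The whole transcript, including the prophet's coins and $s$, must be $\beta$-DP.
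- The *central* prophet, with value $\mathcal L^{\rm cen}_\beta$, uses any $\beta$-DP selection rule.

Clearly $\mathcal L_\beta\le\mathcal L_\beta^{\rm int}\le\mathcal L_\beta^{\rm cen}\le\mathcal M$. Under pure privacy we use the subscript $\varepsilon'$. For $\varepsilon'=\infty$ all three values equal $\mathcal M$.

We need one standard property of interactive protocols with $\varepsilon'<\infty$. Fix two laws $\nu_i^0,\nu_i^1$ for each agent. For $S\subseteq[n]$, let $\mathbb P_S$ be the law of the transcript when the inputs are independent, with law $\nu_i^1$ for $i\in S$ and $\nu_i^0$ otherwise. Privacy gives $\Lambda_i:=d\mathbb P_{\{i\}}/d\mathbb P_\emptyset\in[\eta',1/\eta']$.

Each message depends only on its sender's value and on earlier messages. So the transcript $z$ has a density of the form $\prod_i\ell_i(z,x_i)$ with respect to its law on a fixed input. Integrating out the inputs gives $d\mathbb P_S/d\mathbb P_\emptyset=\prod_{i\in S}\Lambda_i$. Therefore
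$$\mathbb E_\emptyset\prod_{i\in S}\Lambda_i=1\qquad\text{for all }S\subseteq[n].\tag{5}$$

## 4 A Single-Threshold Rule under Local DP

In this section we construct a number $t_\varepsilon$ that the online decision maker can always earn, and show how it bounds the value of any prophet.

### 4.1 The Rule

Let $e_i(t)=(A_i(t)-\eta B_i(t))_+$, which is continuous and non-increasing. Define
$$t_\varepsilon=\min\Big\{t\ge\max_i\mu_i:\ \sum_{i=1}^ne_i(t)\le(1-\eta)\,t\Big\}.\tag{6}$$
If $\eta<1$, the inequality holds for all large $t$. If $\eta=1$, it holds at $t=\max_i\mu_i$. So $t_\varepsilon$ is well defined and positive.

The rule $\tau_\varepsilon$ is as follows. If $t_\varepsilon=\max_i\mu_i$, select an agent of largest mean. Otherwise $\sum_ie_i(t_\varepsilon)=(1-\eta)t_\varepsilon>0$, and we call $i$ *active* if $e_i(t_\varepsilon)>0$. Every agent reports $\varepsilon$-randomized response $Z_i$ at $t_\varepsilon$. Select the first active agent with $Z_i=1$, and select the last active agent in any case if she is reached.

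Neither the threshold nor the set of active agents depends on the arrival order.

**Proposition 4.1.** $\mathcal W_\varepsilon\ge\mathbb E X_{\tau_\varepsilon}\ge t_\varepsilon$.

*Proof.* Only the second case of the rule needs an argument. Evaluate all functions at $t=t_\varepsilon$. Let $k$ be the last active agent, and let $s_i$ be the probability of reaching agent $i$. For an active $i<k$,
$$\mathbb E[(X_i-t)Z_i]=pA_i-(1-p)B_i=p\,e_i .$$
Also $\mathbb P(Z_i=0)\le p$, so $s_k\le p\,s_i$. Since the rule always selects someone,
$$\mathbb E X_{\tau_\varepsilon}-t=\sum_{i<k}s_i\,p\,e_i+s_k(A_k-B_k)\ \ge\ s_k\Big(\sum_{i\le k}e_i-(1-\eta)B_k\Big)=s_k(1-\eta)(t-B_k)\ \ge\ 0.\qquad∎$$

### 4.2 A Reduction to Three Types of Agents

We now show that, for any prophet, an instance behaves like a random mixture of constants, small long shots and large long shots. On average the mixture contains at most one large long shot.

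A *configuration* consists of disjoint sets $K,J\subseteq[n]$ and laws $\nu_i^0,\nu_i^1$ for each agent. Given a selection rule, let $a_i$ be the probability that $s=i$ under $\bigotimes_j\nu_j^0$. Let $b_i$ be the same probability after $\nu_i^0$ is replaced by $\nu_i^1$. For $i\notin K$, put $m_i=1$ if $i\in J$ and $m_i=\lambda$ otherwise. The *score* of the configuration is
$$\sum_{i\in K}a_i+\sum_{i\notin K}m_ib_i .$$

**Lemma 4.2.** *Fix a selection rule and a concave non-decreasing function $G$ on $[0,\infty)$. If every configuration has score at most $G(|J|)$, then $\mathbb E X_s\le G(1)\,t_\varepsilon$ on every instance.*

*Proof.* Put $t=t_\varepsilon$, $\bar A_i=A_i(t)/t$ and $\bar B_i=B_i(t)/t$. By (6),
$$\bar A_i\le\bar B_i\qquad\text{and}\qquad\sum_i(\bar A_i-\eta\bar B_i)_+\le1-\eta .$$
Throughout the proof, $0/0=0$.

Given $\mathbf X$, draw $U_i\sim\mathrm{Ber}(\min(X_i/t,1))$, independently of each other and of $s$. Then $\mathbb P(U_i=0)=\bar B_i$. Let $K=\{i:U_i=1\}$, and let $\nu_i^0$ be the law of $X_i$ given $U_i$. Let $\nu_i^1(dx)$ be proportional to $(x-t)_+F_i(dx)$, or arbitrary if $\bar A_i=0$.

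With these choices $a_i=\mathbb P(s=i\mid U)$, and $b_i$ is a function of $(U_j)_{j\ne i}$. Averaging $\nu_j^0$ over $U_j$ gives back $F_j$. Hence
$$\mathbb E[\min(X_i,t)\mathbb 1\{s=i\}]=t\,\mathbb E[U_ia_i],$$
$$\mathbb E[(X_i-t)_+\mathbb 1\{s=i\}]=t\,\bar A_i\,\mathbb E[b_i]=t\,\mathbb E\big[(1-U_i)(\bar A_i/\bar B_i)\,b_i\big].$$

Define
$$\pi_i=\frac{(\bar A_i-\eta\bar B_i)_+}{(1-\eta)\bar B_i}\in[0,1],$$
and put each $i\notin K$ into $J$ independently with probability $\pi_i$. For $i\notin K$,
$$\bar A_i/\bar B_i\le\eta+(1-\eta)\pi_i\le\lambda+(1-\lambda)\pi_i=\mathbb E[m_i\mid U].$$
Summing over $i$ gives $\mathbb E X_s\le t\,\mathbb E[\text{score}]\le t\,\mathbb E\,G(|J|)$. Finally $\mathbb E|J|=\sum_i\bar B_i\pi_i\le1$, and Jensen's inequality concludes. ∎

## 5 Competitive Ratio Against Benchmarks with an Arbitrary Budget

### 5.1 Competitive Ratio Against Local and Non-Private Prophets

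**Theorem 5.1.** *Let $n\ge2$, $\varepsilon\in[0,\infty)$ and $\varepsilon'\in[0,\infty]$. Define*
$$\Gamma=\begin{cases}q\,\big[\,2+(\rho-1)(1-q^{n-2})\,\big]&\text{if }\varepsilon'<\infty,\\ 2+(n-2)e^{-\varepsilon}&\text{if }\varepsilon'=\infty.\end{cases}$$
*Then*
$$\inf\frac{\mathcal W_\varepsilon}{\mathcal L_{\varepsilon'}}=\inf\frac{\mathcal W_\varepsilon}{\mathcal L^{\rm int}_{\varepsilon'}}=\frac1\Gamma ,$$
*and $\tau_\varepsilon$ earns at least $\mathcal L^{\rm int}_{\varepsilon'}/\Gamma$ on every instance. In particular,*
$$\inf\frac{\mathcal W_\varepsilon}{\mathcal M}=\frac{e^\varepsilon}{2e^\varepsilon-2+n}.$$

*Proof.* We first prove $\mathcal L^{\rm int}_{\varepsilon'}\le\Gamma t_\varepsilon$, which gives the guarantee by Proposition 4.1. If $\varepsilon'=0$, the prophet earns $\max_i\mu_i\le t_\varepsilon$, and $\Gamma=1$.

*The case $\varepsilon'=\infty$.* Here $\lambda=\eta$. Since $\sum_ia_i=1$ and $b_i\le1$, the score is at most
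$$\mathbb 1\{K\ne\emptyset\}+(n-|K|)\eta+(1-\eta)|J|\ \le\ 1+(n-1)\eta+(1-\eta)|J|.$$
The right side equals $\Gamma$ at $|J|=1$, so Lemma 4.2 applies.

*The case $0<\varepsilon'<\infty$.* Fix a protocol and a configuration. On the box $[\eta',1/\eta']^n$, define the convex function
$$\psi(y)=\max\Big\{\mathbb 1\{K\ne\emptyset\},\ \max_{i\notin K}m_iy_i\Big\}.$$
Since $b_i=\mathbb E_\emptyset[\Lambda_i\mathbb 1\{s=i\}]$, the score is at most $\mathbb E_\emptyset\psi(\Lambda)$.

Let $\bar\psi(y)=\mathbb E\psi(Y)$, where the $Y_i\in\{\eta',1/\eta'\}$ are independent with means $y_i$. Then $\bar\psi\ge\psi$ by Jensen's inequality, and $\bar\psi$ is affine in each coordinate. By (5),
$$\text{score}\le\mathbb E_\emptyset\bar\psi(\Lambda)=\bar\psi(1,\dots,1).$$

At $y=(1,\dots,1)$, each $Y_i$ takes its high value with probability $1-q$. If some $Y_i$ with $i\in J$ is high, then $\psi(Y)=1/\eta'$. Otherwise, if some $Y_i$ with $i\notin K$ is high, then $\psi(Y)=\rho$. In the remaining case $\psi(Y)\le c$, where $c=1$ if $K\ne\emptyset$ and $c=\eta'$ if $K=\emptyset$. Therefore
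$$\text{score}\le\frac1{\eta'}-\Big(\frac1{\eta'}-\rho\Big)q^{|J|}-(\rho-c)\,q^{\,n-|K|}.$$

We claim that $(\rho-c)q^{n-|K|}\ge(\rho-1)q^{n-1}$. This is clear if $K\neq\emptyset$. If $K=\emptyset$, it follows from
$$(\rho-\eta')q-(\rho-1)=1-q(\lambda+\eta')\ge0.$$
So the score is at most $G(|J|)$, where
$$G(j)=\frac1{\eta'}-\Big(\frac1{\eta'}-\rho\Big)q^{j}-(\rho-1)q^{n-1}.$$
This function is concave and non-decreasing, and $G(1)=q(1+\rho)-(\rho-1)q^{n-1}=\Gamma$. Lemma 4.2 applies.

*Tightness.* On $\mathbf H^1$ we have $\mathcal W_\varepsilon\to1$ and $\mathcal M\to2+(n-2)\eta$, which settles $\varepsilon'=\infty$. For finite $\varepsilon'$, let each long shot report $\varepsilon'$-randomized response at $0$.

If $\varepsilon'\le\varepsilon$, select agent $n$ when she reports $1$, and agent $1$ otherwise. The value tends to $2q=\Gamma$.

If $\varepsilon'>\varepsilon$, select the largest index that reports $1$, and agent $1$ if there is none. The value tends to
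$$q+\eta q\sum_{k=1}^{n-2}q^k+q^{n-1}=q+\rho q(1-q^{n-2})+q^{n-1}=\Gamma .$$
Both prophets are non-interactive. ∎

For $\varepsilon'\le\varepsilon$ the ratio is $(1+e^{-\varepsilon'})/2$, whatever the horizon. For finite $\varepsilon'>\varepsilon$ it decreases with $n$ to the positive limit $(1+e^{-\varepsilon'})/(1+e^{\varepsilon'-\varepsilon})$. So the ratio vanishes with $n$ only against the fully non-private prophet.

### 5.2 On the Central Trust Model

**Theorem 5.2.** *For $n\ge2$ and finite $\varepsilon,\varepsilon'$, we have $\inf\mathcal W_\varepsilon/\mathcal L^{\rm cen}_{\varepsilon'}=1/\Gamma^{\rm cen}$, where*
$$\Gamma^{\rm cen}=\min\Big\{q(1+\rho),\ \max\big\{q\,[2+(n-2)(\lambda-\eta')],\ 1+(n-1)\,q\,(\lambda-\eta'^2)\big\}\Big\}.$$
*The rule $\tau_\varepsilon$ attains this ratio. In particular, $\inf\mathcal W_\varepsilon/\mathcal L_\varepsilon^{\rm cen}=(1+e^{-\varepsilon})/2$.*

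*Proof sketch (full proof in Appendix A.1).* Central privacy bounds each $b_i$ in terms of $a_i$. We price the constraint $\sum_ia_i=1$ and apply Lemma 4.2. For tightness, a curator favours a long shot only when it is the unique non-zero one. ∎

At equal budgets, then, access to raw data does not help the prophet in the worst case. Under pure privacy it does not help the online decision maker on any instance.

**Proposition 5.3.** *An online rule that sees the raw values, and whose stopping time $\tau$ is $\varepsilon$-DP, earns at most $\mathcal W_\varepsilon$.*

*Proof.* Fix $x_{1:i-1}$ with $\mathbb P(\tau\ge i\mid x_{1:i-1})>0$, and let
$$\varphi(x)=\frac{\mathbb P(\tau=i\mid x_{1:i-1},x)}{\mathbb P(\tau\ge i\mid x_{1:i-1})}.$$
The denominator does not depend on $x$. Privacy of the events $\{\tau=i\}$ and $\{\tau>i\}$ gives $\varphi(x)\le e^\varepsilon\varphi(x')$ and $1-\varphi(x)\le e^\varepsilon(1-\varphi(x'))$. So (3) applies. By backward induction, the expected reward given $x_{1:i-1}$ and $\tau\ge i$ is at most $w_i$. ∎

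### 5.3 Competitive Ratio Against Less Private Optimal Stopping

**Theorem 5.4.** *For $n\ge2$ and $\varepsilon\le\varepsilon'<\infty$,*
$$\inf\frac{\mathcal W_\varepsilon}{\mathcal W_{\varepsilon'}}=\frac1{r_n},\qquad\text{where } r_n=\rho-(\rho-1)q^{n-1}.$$

The proof, an induction based on (2), is in Appendix A.2. As $\varepsilon'\to\infty$, $r_n$ tends to the constant $1+(n-1)e^{-\varepsilon}$ of AMRP. The offline and online constants are linked by $\Gamma=q(1+r_{n-1})$.

## 6 Competitive Ratios Beyond Pure Differential Privacy

### 6.1 Competitive Ratio Against Non-Private Benchmarks

Given a power function $\beta$, let $R_0=0$ and $R_1=1$. For $k\ge2$, let $R_k$ be the unique number larger than $R_{k-1}$ such that
$$R_k\,\beta\big(1-R_{k-1}/R_k\big)=1.\tag{7}$$

**Theorem 6.1.** *For every power function $\beta$ and every $n\ge2$,*
$$\inf\frac{\mathcal W_\beta}{\mathcal V}=\frac1{R_n},\qquad\inf\frac{\mathcal W_\beta}{\mathcal M}=\frac1{1+R_{n-1}}.$$
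*For $(\varepsilon,\delta)$-LDP with $\delta>0$, we have $R_k=\big(1-(1-\delta)\theta^{k-1}\big)/\delta$, where $\theta=1/(1+\delta e^{-\varepsilon})$.*

*Proof sketch (full proof in Appendix B.1).* Equation (7) selects the test for which the inequalities (2), weighted by $R_k$, telescope. A sequence of long shots makes all of them tight. ∎

**Remark.** The theorem also covers Rényi and zero-concentrated LDP. For these notions, the allowed pairs of Bernoulli parameters form a closed, convex, symmetric set, because Rényi divergence is jointly quasi-convex and lower semicontinuous (van Erven and Harremoës, 2014). Lemma 3.1 uses only the binary decision to stop. So the online value is $\mathcal W_\beta$, where $\beta$ is the upper boundary of that set.

### 6.2 Competitive Ratio Against the Private Prophet

**Theorem 6.2.** *Let $\beta$ be the $(\varepsilon,\delta)$ power function (1), and let $\theta=1/(1+\delta\eta)$. The worst-case ratios of $\mathcal W_\beta$ to $\mathcal L_\beta$, $\mathcal L_\beta^{\rm int}$ and $\mathcal L_\beta^{\rm cen}$ are all equal to $1/\Gamma_\delta$. Here $\Gamma_\delta=2p(1+\delta\eta)$ for $n=2$, and for $n\ge3$,*
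$$\Gamma_\delta=2-(1-\delta)\min\Big\{\theta^{n-2},\ \eta\big(\theta^{n-2}+p(1-\theta\eta)\big)\Big\}.$$

*Proof sketch (full proof in Appendix B.2).* The prophet's advantage is at most $\sum_{i\ge2}h_i(w_2)$. Using (2), we bound each tail of this sum by one of two affine functions of the continuation value. Each of the two bounds is attained in the limit by a non-interactive prophet. ∎

For $\delta=0$ we recover $(1+e^{-\varepsilon})/2$. For fixed $\delta>0$, the ratio converges to $1/2$ geometrically, on the scale $n\approx e^\varepsilon/\delta$. A horizon-independent improvement over $1/2$ therefore requires $\delta=0$.

## 7 Conclusion and Future Work

Under pure differential privacy, the worst-case ratio is now known for every horizon and every pair of budgets, in both the local and central models. A single threshold with a static mechanism attains it against every prophet. Beyond pure privacy, we obtained the non-private ratios for all $f$-DP constraints, and the equal-budget ratio for $(\varepsilon,\delta)$-DP.

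Three questions remain open. We do not have the exact ratio when the two players have arbitrary, possibly different, power functions. Proposition 5.3 uses $\delta=0$, so the value of a centrally $(\varepsilon,\delta)$-private online rule is not determined. Finally, we do not address the question of AMRP on computing the private prophet's value on a given instance.

## References

- S. Alaei (2014). Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM J. Comput.* 43.
- D. Assaf, L. Goldstein, E. Samuel-Cahn (1998). A statistical version of prophet inequalities. *Ann. Statist.* 26.
- A. Azize, M. Molina, H. Richard, V. Perchet (2026). Prophet inequalities under local differential privacy. arXiv:2606.21524.
- Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar (2004). An information statistics approach to data stream and communication complexity. *J. Comput. Syst. Sci.* 68.
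- J. Dong, A. Roth, W. Su (2022). Gaussian differential privacy. *J. R. Stat. Soc. B* 84.
- J. Duchi, R. Rogers (2019). Lower bounds for locally private estimation via communication complexity. *COLT*.
- C. Dwork, F. McSherry, K. Nissim, A. Smith (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.
- T. van Erven, P. Harremoës (2014). Rényi divergence and Kullback–Leibler divergence. *IEEE Trans. Inf. Theory* 60.
- T. Hill, R. Kertz (1992). A survey of prophet inequalities in optimal stopping theory. *Contemp. Math.* 125.
- M. Joseph, J. Mao, S. Neel, A. Roth (2019). The role of interactivity in local differential privacy. arXiv:1904.03564.
- P. Kairouz, S. Oh, P. Viswanath (2016). Extremal mechanisms for local differential privacy. *JMLR* 17.
- R. Kleinberg, S. M. Weinberg (2012). Matroid prophet inequalities. *STOC*.
- U. Krengel, L. Sucheston (1977). Semiamarts and finite values. *Bull. Amer. Math. Soc.* 83.
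- A. Madansky (1959). Bounds on the expectation of a convex function of a multivariate random variable. *Ann. Math. Statist.* 30.
- Y. Pan, Z. S. Wu, H. Xu, S. Zheng (2024). Differentially private Bayesian persuasion. arXiv:2402.15872.
- E. Samuel-Cahn (1984). Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12.
- I. Schmutte, N. Yoder (2022). Information design for differential privacy. arXiv:2202.05452.
- W. Tang, H. Xu, R. Zhang, D. Zhu (2024). Intrinsic robustness of prophet inequality to strategic reward signaling. arXiv:2409.18269.
- S. Warner (1965). Randomized response: A survey technique for eliminating evasive answer bias. *JASA* 60.

## A Missing Proofs of Section 5

### A.1 Proof of Theorem 5.2

Let $\gamma(a)=\min\{a/\eta',\,1-\eta'+\eta'a\}$ be the power function of $\varepsilon'$-DP. Its kink is at $\kappa=1-q$, where $\gamma(\kappa)=q$. Note that $\lambda q=\rho\kappa$. Name the three terms in the statement so that $\Gamma^{\rm cen}=\min\{T_0,\max\{T_1,T_2\}\}$.

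*The guarantee.* Fix an $\varepsilon'$-DP rule and a configuration. Averaging the two linear privacy constraints over the inputs gives $b_i\le\gamma(a_i)$.

Let $v\in[\eta',\rho]$ and $m\in\{\lambda,1\}$. The two slopes of $m\gamma$ satisfy $m/\eta'\ge v\ge m\eta'$, so $m\gamma(a)-va$ is maximal at $a=\kappa$. Hence, for $i\notin K$,
$$m_ib_i\le va_i+(\rho-v)\kappa+(1-\lambda)q\,\mathbb 1\{i\in J\}.$$
If $v\ge1$ or $K=\emptyset$, summing and using $\sum_ia_i=1$ gives
$$\text{score}\le v+(n-|K|)(\rho-v)\kappa+(1-\lambda)q\,|J|.$$

We may always take $v=\rho$. We may also take $v=1$ when $K\ne\emptyset$, and $v=\eta'$ when $K=\emptyset$. Direct computation gives
$$\begin{aligned}\rho+(1-\lambda)q&=T_0,\\ 1+(n-1)(\rho-1)\kappa+(1-\lambda)q&=T_1,\\ \eta'+n(\rho-\eta')\kappa+(1-\lambda)q&=T_2.\end{aligned}$$
So the score is at most $\Gamma^{\rm cen}+(1-\lambda)q(|J|-1)$. Lemma 4.2 yields $\mathcal L^{\rm cen}_{\varepsilon'}\le\Gamma^{\rm cen}t_\varepsilon$, and Proposition 4.1 gives the guarantee.

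*Tightness.* If $\varepsilon'\le\varepsilon$, then $\Gamma^{\rm cen}=2q$, and Theorem 5.1 provides the instance. Assume $\varepsilon'>\varepsilon$, so that $\lambda=\eta$.

On $\mathbf H^1$ or $\mathbf H^2$, fix a probability vector $a$ with all entries below $1$, and consider the following rule. If exactly one long shot $i$ is non-zero, select $i$ with probability $\gamma(a_i)$, and each $j\ne i$ with probability $a_j(1-\gamma(a_i))/(1-a_i)$. On every other input, select according to $a$.

Each of these tilted laws is pointwise within a factor $e^{\pm\varepsilon'}$ of $a$. On neighbouring inputs, the sets of non-zero long shots are equal or differ by one element. So the two output laws are equal, or one of them is $a$. The rule is therefore $\varepsilon'$-DP. In the limit, a long shot $\langle m\rangle$ at position $i$ contributes $m\gamma(a_i)$, and the constant contributes $a_1$.

Give mass $\kappa$ to agent $n$. Spread the remaining mass over the agents $\langle\eta\rangle$, with at most $\kappa$ each. If no mass is left over, the value tends to $q+\rho(1-\kappa)=T_0$. Otherwise, give the leftover to the constant in $\mathbf H^1$, and to agent $n$ in $\mathbf H^2$. The respective limits are
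$$q+(n-2)\eta q+1-(n-1)\kappa=T_1,\qquad (n-1)\eta q+1-\eta'(n-1)\kappa=T_2 .$$
So $\mathbf H^1$ yields at least $\min(T_0,T_1)$ and $\mathbf H^2$ yields at least $\min(T_0,T_2)$. Since $\mathcal W_\varepsilon\to1$ on both, the proof is complete. ∎

### A.2 Proof of Theorem 5.4

The sequence $r_k=\rho-(\rho-1)q^{k-1}$ is non-decreasing, with $r_1=1$ and $r_k=q(r_{k-1}+\eta)$. Let $v_i\ge w_i$ be the continuation values for the budgets $\varepsilon'$ and $\varepsilon$ respectively. We show by backward induction that $v_i\le r_kw_i$, where $k=n-i+1$. For $i=n$, both values equal $\mu_n$.

For $i<n$, put $t=v_{i+1}$ and $r=r_{k-1}$. By Lemma 3.1,
$$v_i=\max\{t,\ \mu_i,\ qt+(1-q)u_i(t)+qA_i(t)\}.$$
The first two terms are at most $r_kw_i$. Since $1-q=q\eta'\le q\eta$, the third is at most $q\,(rw_{i+1}+\eta u_i(t)+A_i(t))$.

The pair $a=\eta/(r+\eta)$, $b=1/(r+\eta)$ satisfies $b=a/\eta$. It also satisfies $b\le1-\eta+\eta a$, because $r\ge1$. So (2) bounds the third term by $q(r+\eta)w_i=r_kw_i$.

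For tightness, on $\mathbf H^3$ stop at the first long shot whose $\varepsilon'$-randomized response at $0$ is $1$, and otherwise at agent $n$. In the limit, each long shot changes the value by $v\mapsto q(\eta+v)$. So this rule earns $r_n$, while $\mathcal W_\varepsilon\to1$. ∎

## B Missing Proofs of Section 6

### B.1 Proof of Theorem 6.1

*The sequence.* Put $d_k=R_k-R_{k-1}$ and $c_k=d_k/R_k$. Then $c_1=1$, and (7) reads $\beta(c_k)=1/R_k$, which also holds for $k=1$.

Suppose that $R_{k-1}$ is defined and $c_{k-1}>0$. By concavity and $\beta(0)<1$, we have $\beta(0)<\beta(c_{k-1})=1/R_{k-1}$. The map $r\mapsto r\beta(1-R_{k-1}/r)$ is continuous and strictly increasing. It is below $1$ at $r=R_{k-1}$ and at least $1$ at $r=R_{k-1}+1$. So $R_k$ is well defined, and $0<c_k<1$.

Since $\beta(c_k)$ decreases with $k$, so does $c_k$. By concavity, $d_k=c_k/\beta(c_k)$ is non-increasing, with $d_1=1$.

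*The guarantees.* Let $k=n-i+1$. Apply (2) with $(a,b)=(c_k,1/R_k)$ and multiply by $R_k$:
$$R_kw_i\ \ge\ R_{k-1}w_{i+1}+d_k\,u_i(t)+A_i(t)\qquad\text{for all }t\ge w_{i+1}.\tag{8}$$

The non-private continuation values satisfy $V_{n+1}=0$, $V_i\ge w_i$ and $V_i=V_{i+1}+A_i(V_{i+1})$. Taking $t=V_{i+1}$ in (8) gives $V_i\le R_kw_i$ by induction. Hence $\mathcal V\le R_n\mathcal W_\beta$.

Now take $t=w_1$ for all $i$, and sum (8):
$$R_nt\ge\sum_iA_i(t)+d_n\sum_iu_i(t).$$
Let $y=\mathbb E\min(\max_iX_i,t)$. Then $y\le t$ and $y\le\sum_iu_i(t)$, so
$$\mathcal M\le y+\sum_iA_i(t)\le R_nt+(1-d_n)y\le(R_n+1-d_n)\,t=(1+R_{n-1})\,\mathcal W_\beta .$$

*Tightness.* A *ladder of length $k$ and value $w>0$* is a sequence of $k$ long shots with $\mathcal W_\beta\to w$ and total mean $R_kw$. The single variable $\langle w\rangle$ is a ladder of length $1$.

Take a ladder of length $k-1$ and value $w'$. Since $0<c_k<1$ and $\beta(c_k)<1$, the function $\beta$ has a finite positive supergradient $g$ at $c_k$. Prepend $\langle m\rangle$ with $m=w'/g$. The maximum in (4) is attained at $c_k$, so the new value is
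$$(1-c_k)w'+m\beta(c_k)=\frac{R_{k-1}w'+m}{R_k}.$$
The new sequence is thus a ladder of length $k$. By scaling, ladders exist for all lengths and values.

On a ladder of length $n$ and value $1$, stopping at the first non-zero value earns $R_n$ in the limit. On the constant $1$ followed by a ladder of length $n-1$ and value $1$, we have $\mathcal W_\beta\to1$ and $\mathcal M\to1+R_{n-1}$.

*The $(\varepsilon,\delta)$ formula.* Let $r=\theta(R_{k-1}+\eta)$ and $a=1-R_{k-1}/r$. Then $a>0$, because $\delta R_{k-1}<1$. Multiplied by $r$, the three terms of (1) are $r\ge1$, exactly $1$, and $(1-\eta)R_{k-1}+\eta\ge1$. So $R_k=\theta(R_{k-1}+\eta)$, which gives the stated formula. For $\delta=0$ it gives $R_k=1+(k-1)\eta$. ∎

### B.2 Proof of Theorem 6.2

Let $a_*=(1-\delta)(1-p)$ and $b_*=1-a_*=p/\theta$. The graph of $\beta$ has vertices $(0,\delta)$, $(a_*,b_*)$, $(1-\delta,1)$ and $(1,1)$. Note that $\theta\ge p$, $b_*\ge\delta$ and $b_*\ge a_*$. Define
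$$T(\sigma)=\theta(\sigma+\delta\eta),\qquad\sigma_k=1-(1-\delta)\theta^{k-1},\qquad\zeta_1=b_*,\qquad\zeta_k=p+\theta\eta\,\sigma_{k-1}\quad(k\ge2).$$

Then $\sigma_1=\delta$ and $\sigma_k=T(\sigma_{k-1})=\delta R_k$, and this sequence is non-decreasing. Also $\zeta_2=T(\zeta_1)\ge\zeta_1$. For $k\ge3$, we have $\zeta_k\ge\zeta_{k-1}$ and
$$\zeta_k-T(\zeta_{k-1})=\theta\delta\eta\,(p+\theta\eta-1)\ge0.$$
Thus
$$\max\{\zeta_{k-1},T(\zeta_{k-1})\}\le\zeta_k\qquad(k\ge2).\tag{9}$$
The identity $p+\theta\eta=1+(1-\delta)p\theta\eta^2$ shows that the constant in the theorem is
$$\Gamma_\delta=1+\max\{\sigma_{n-1},\ \zeta_{n-1}-a_*\}.$$

*The guarantee.* For a central rule, the function $\varphi(x)=\mathbb P(s=i\mid X_i=x)$ satisfies the constraint behind (3), by concavity of $\beta$. Hence $\mathcal L_\beta^{\rm cen}\le t+\sum_ih_i(t)$ for every $t\ge0$. Taking $t=w_2$ gives
$$\mathcal L_\beta^{\rm cen}\le w_1+\sum_{i\ge2}h_i(w_2).$$
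If $w_2=0$, the sum vanishes. Otherwise, scale so that $w_2=1\le w_1$, and evaluate all functions at $t=1$. It suffices to prove $\sum_{i\ge2}h_i\le\Gamma_\delta-1$.

For $i\ge2$ we have $\mu_i\le w_i\le1$, so $A_i\le B_i$. The vertices $(1-\delta,1)$ and $(1,1)$ then do no better than $(0,\delta)$. Therefore
$$h_i=\max\{\delta A_i,\ b_*A_i+a_*u_i-a_*\}.$$
Call $i$ *quiet* if the first term attains the maximum, and *loud* otherwise. We prove three one-step inequalities.

**(I)** *If $i$ is quiet and $\sigma\ge\delta$, then $h_i+\sigma w_{i+1}\le\max\{\sigma,T(\sigma)\}\,w_i$.*

For $\sigma\ge1$, use (2) with $(a,b)=(0,\delta)$. The case $\sigma=0$ is trivial. Otherwise put $\sigma'=T(\sigma)\ge\sigma$, $a=1-\sigma/\sigma'$ and $b=\delta/\sigma'\le1$. Then $b=\delta+a/\eta$, and $b\le1-\eta(1-\delta-a)$ reduces to $(1-\eta)\delta\le(1-\eta)\sigma$. Multiply (2) by $\sigma'$.

**(II)** *If $i$ is loud and $\sigma\ge b_*$, then $h_i+\sigma w_{i+1}\le\sigma w_i$.*

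By (2) with $(a_*,b_*)$, we have $h_i+b_*w_{i+1}\le w_i-a_*$. This is at most $b_*w_i$, because $w_i\le1$. Add $(\sigma-b_*)w_{i+1}\le(\sigma-b_*)w_i$.

**(III)** *If $i$ is loud and $\delta\le\sigma\le b_*$, then $h_i+\sigma w_{i+1}\le(p+\theta\eta\sigma)\,w_i-a_*$.*

Put $\sigma'=p+\theta\eta\sigma$. Then $\sigma'\ge p+\theta\eta\delta\ge b_*$, and
$$\sigma'-\sigma\ge p-(1-\theta\eta)b_*=a_*.$$
Take $a=1-\sigma/\sigma'$ and $b=b_*/\sigma'\le1$. Then $b=1-\eta(1-\delta-a)$, and $b\le\delta+a/\eta$ reduces to $(1-\eta)\sigma\le(1-\eta)b_*$. Multiply (2) by $\sigma'$ and use $\sigma'a\ge a_*$.

Let $S_i=\sum_{j\ge i}h_j$ and $k=n-i+1$. We claim that
$$S_i\le\max\{\sigma_kw_i,\ \zeta_kw_i-a_*\}\qquad(2\le i\le n).$$
For $i=n$, this follows from $A_n+u_n=w_n$ and $a_*\le b_*$. For $i<n$, there are two cases.

- Suppose $S_{i+1}\le\sigma_{k-1}w_{i+1}$. If $i$ is quiet, (I) gives $S_i\le\sigma_kw_i$. If $i$ is loud and $\sigma_{k-1}\ge b_*$, (II) gives the same bound. If $i$ is loud and $\sigma_{k-1}<b_*$, (III) gives $S_i\le\zeta_kw_i-a_*$.
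- Suppose $S_{i+1}\le\zeta_{k-1}w_{i+1}-a_*$. Since $\zeta_{k-1}\ge b_*$, one of (I) and (II) applies. With (9), it gives $S_i\le\zeta_kw_i-a_*$.

At $i=2$, the claim is the required bound.

*Tightness.* In each instance below, $X_1=1$ and $w_2\to1$, so $\mathcal W_\beta\to1$. Every ladder agent reports the $(0,\delta)$-test at $0$. The prophet selects a ladder agent who reports $1$ whenever there is one. This event has vanishing probability, and a ladder of length $k$ and value $w$ contributes $\delta R_kw=\sigma_kw$ in the limit.

First, let $X_{2:n}$ be a ladder of value $1$, and select agent $1$ by default. The prophet's value tends to $1+\sigma_{n-1}$.

Second, for $n\ge3$, let $X_2=\langle\theta\rangle$ and let $X_{3:n}$ be a ladder of value $\theta\eta$. Since $\max_a\{\beta(a)-\eta a\}=1-\eta(1-\delta)$, formula (4) gives $w_2\to\theta(1+\delta\eta)=1$. Agent $2$ reports the $(a_*,b_*)$-test at $0$. If no ladder agent reports $1$, select agent $2$ when she reports $1$, and agent $1$ otherwise. The value tends to
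$$\theta\eta\,\sigma_{n-2}+\theta b_*+1-a_*=1+\zeta_{n-1}-a_*.$$
For $n=2$, the same test on $X_2=\langle1\rangle$ gives $1+\zeta_1-a_*$.

All these prophets are non-interactive, so the three ratios equal $1/\Gamma_\delta$. ∎
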